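\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}

\title[Denominator identity and characters for $Q^\pm(m,n,t)$]{The denominator identity and the integrable characters of the Kac--Moody superalgebras $Q^\pm(m,n,t)$}
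\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be an indecomposable Kac--Moody superalgebra with an isotropic simple root. By the classification of C.~Hoyt and V.~Serganova, either $\fg$ has finite growth, or it belongs to the non-symmetrizable family $Q^\pm(m,n,t)$. We determine the root multiplicities of $Q^\pm(m,n,t)$ through an explicit denominator identity, and we find its defining relations. We also compute the characters of all its simple integrable highest weight modules and prove complete reducibility. These statements follow from a computation of the homology of $\fn^-$ in all degrees, in which a Bochner--Kodaira identity replaces the missing Casimir operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Reminder on the classification of \cite{HS}, \cite{H}}
A contragredient Lie superalgebra is called (regular) Kac--Moody if its Cartan matrix, and every matrix obtained from it by odd reflections, is a generalized Cartan matrix. An isotropic simple root makes this condition very restrictive. The indecomposable examples with such a root are classified (ref.\ \cite{HS}, \cite{H}, \cite{S}). Those of finite growth are the finite-dimensional ones, the affine ones, and the two series $\mathfrak q(n)^{(2)}$ and $S(1,2;b)$. There is exactly one more family, denoted by $Q^\pm(m,n,t)$. It has three odd simple roots $\beta_1,\beta_2,\beta_3$ and the Cartan matrix
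\begin{equation}\label{cartan}
\begin{pmatrix}0&1&-p_1\\-p_2&0&1\\1&-p_3&0\end{pmatrix},
\qquad p_i+\frac1{p_{i+1}}=N_i\quad(i\in\mathbb Z/3).
\end{equation}
Here $(N_1,N_2,N_3)=(1-m,1-n,1-t)$ are integers $\geq2$, not all equal to $2$. The sign selects one of the two solutions $(p_i)$.

The superalgebras of finite growth can be studied through their realizations by matrices, loops or vector fields. No such realization is known for $Q^\pm(m,n,t)$. Its Cartan matrix has irrational entries and is not symmetrizable, so the usual invariant form and Casimir operator are not available. Two basic questions arise.

\begin{question}\label{q1}
What are the root multiplicities and the defining relations of $Q^\pm(m,n,t)$?
\end{question}

The highest weights of the simple integrable modules were found in \cite{H}.

\begin{question}\label{q2}
What are the characters of these modules?
\end{question}

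As far as we know, neither question has been answered for any value of $(m,n,t)$.

\subsection{Main theorem}
The even roots $\alpha_i=\beta_i+\beta_{i+1}$ give three reflections, which generate the Weyl group $W$. Let $\Gamma$ be the set of positive roots in $W\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$. For $\gamma\in\Gamma$, let $\ell(\gamma)$ be the minimal length of an element $w$ with $\gamma=\pm w\beta_j$ for some $j$. We prove
\[
R:=\frac{\prod_{\beta>0\text{ even}}(1-e^{-\beta})^{\dim\fg_\beta}}{\prod_{\beta>0\text{ odd}}(1+e^{-\beta})^{\dim\fg_\beta}}
=1-\sum_{\gamma\in\Gamma}(-1)^{\ell(\gamma)}\frac{e^{-\gamma}}{1+e^{-\gamma}},
\]
and, for every non-trivial simple integrable highest weight module,
\[
\ch L(\lambda)=R^{-1}\sum_{w\in W}(-1)^{\ell(w)}e^{w\lambda}.
\]
We also show that $\fn^-$ is defined by six explicit relations, and that integrable modules in category $\mathcal O$ are completely reducible. This is Theorem \ref{main}, which answers both questions for all parameters. It is deduced from Theorem \ref{strong}, which computes $H_\bullet(\fn^-,L(\lambda))$.

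\subsection{Relation with earlier results}
\subsubsection{Symmetrizable Kac--Moody algebras}
The analogs of our statements are the Weyl--Kac formula and complete reducibility (ref.\ \cite[Chapter 10]{K}), the Gabber--Kac theorem \cite{GK}, and the theorem of Kostant and Garland--Lepowsky \cite{Ko}, \cite{GL}. Their original proofs use the Casimir operator. For non-symmetrizable Kac--Moody algebras defined by the Serre relations, S.~Kumar and O.~Mathieu computed the characters of the \emph{maximal} integrable highest weight modules by geometric methods (ref.\ \cite{Ku}). Our results concern the contragredient superalgebra itself and its \emph{simple} modules.

\subsubsection{Superalgebras of finite growth}
Denominator identities for affine superalgebras were formulated by V.~Kac and M.~Wakimoto \cite{KW}; see \cite{Go}, \cite{GR} for proofs. The representations of $\mathfrak q(n)^{(2)}$ and $S(1,2;b)$ are studied in \cite{GS} and \cite{S}. The problem of comparing the different superalgebras attached to one Cartan datum is studied in \cite{GHS}. Corollary \ref{unique} is a uniqueness statement of this kind for $Q^\pm(m,n,t)$.

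\subsection{Strategy of proof}
Any two simple roots generate a copy of $\mathfrak{sl}(2|1)$. Since the $p_i$ are irrational, almost all the $\mathfrak{sl}(2|1)$-modules that we meet are typical. The classical reflection argument with the Hochschild--Serre spectral sequence then reduces everything to the vanishing of homology in strictly dominant weights (Proposition \ref{vanishing}).

To prove this vanishing, we equip $\fn^-$ with the form $\nu([y^*,z])$, where $\nu$ is strictly dominant. This form is not invariant, but it is the algebraic version of a K\"ahler metric on the flag variety. We show that its Laplacian satisfies a Bochner--Kodaira identity, whose Ricci term is a finite supertrace and vanishes. The use of such identities in Lie algebra cohomology is due to C.~Teleman \cite{T}, in the case of loop algebras. The relation between Ricci curvature and traces of Toeplitz operators appears in the work of D.~Freed \cite{Fr}.

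It remains to know that the form is positive. We prove this by induction on the height, as V.~Kac and D.~Peterson do with the Casimir operator in \cite{KP2}. For this purpose we need the Bochner--Kodaira identity when positivity is only known below a given height.

\subsection{Organization of the paper}
\begin{enumerate}
\item Section \ref{prep} introduces $\fg$, its Weyl group and its rank two subalgebras.
\item Section \ref{statement} states the main theorem and its homological version.
\item Section \ref{reduction} proves both, assuming Proposition \ref{vanishing}.
\item Section \ref{laplace} establishes the Bochner--Kodaira identity.
\item Section \ref{positivity} proves positivity, and then Proposition \ref{vanishing}.
\end{enumerate}

\subsection{Conventions and notations}
We work over $\mathbb R$. The main theorem over $\mathbb C$ follows from Theorem \ref{strong} by the same argument, after extending scalars. Indices $i,j,l$ are taken modulo $3$. Brackets are supercommutators. In an exponent of $-1$, a homogeneous vector, an operator, a root, or the index of a basis vector stands for its parity.

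\section{Algebraic preparation}\label{prep}
In this section, we collect the elementary properties of $Q^\pm(m,n,t)$. Most of them can be found in \cite{H} and \cite{S}. We give proofs in order to fix the normalizations.

\subsection{The superalgebra}
\begin{lem}
The equations in \eqref{cartan} have two solutions, both consisting of real irrational numbers. One has all $p_i>1$, and the other has all $p_i\in(0,1)$.
\end{lem}
\begin{proof}
The number $p_1$ is a fixed point of the composition of the maps $x\mapsto N_i-1/x$. This is an element of $SL_2(\mathbb Z)$ of trace $N_1N_2N_3-N_1-N_2-N_3\geq5$, so it has two real irrational fixed points. Each of the three maps preserves $[1,\infty]$, and its inverse preserves $[0,1]$.
\end{proof}

Dividing the $i$-th row of \eqref{cartan} by $-p_i$ and reversing the cyclic order replaces the $p_i$ by their inverses and permutes the $N_i$. It does not change the superalgebra. So \emph{we assume from now on that all $p_i>1$}.

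Let $\fh$ have the basis $h_1,h_2,h_3$, and define $\beta_j\in\fh^*$ by
\[
\beta_i(h_i)=0,\qquad\beta_{i+1}(h_i)=1,\qquad\beta_{i+2}(h_i)=-p_i.
\]
The $\beta_j$ form a basis, since the determinant of \eqref{cartan} is $1-p_1p_2p_3$. Let $\widetilde\fg$ be generated by the abelian subalgebra $\fh$ and odd elements $e_i,f_i$ of weights $\beta_i,-\beta_i$, with $[e_i,f_j]=\delta_{ij}h_i$. Then $\fg=\fn^-\oplus\fh\oplus\fn^+$ is the quotient of $\widetilde\fg$ by the largest ideal which meets $\fh$ trivially. As usual,
\begin{equation}\label{nosing}
y\in\fn^-\ \text{ and }\ [e_j,y]=0\text{ for all }j\quad\Longrightarrow\quad y=0.
\end{equation}
In particular $[f_i,f_i]=0$, and similarly $[e_i,e_i]=0$. The height of $\beta=\sum c_j\beta_j$ is $\hgt\beta=\sum c_j$. We say that $\beta$ has \emph{full support} if all $c_j\neq0$.

There is an anti-involution of the associative algebra $U(\fg)$ with $e_i^*=f_i$ and $h_i^*=h_i$. It involves no signs: $(uv)^*=v^*u^*$, and hence $[u,v]^*=[v^*,u^*]$. The simple highest weight module $L(\lambda)$ has a non-degenerate symmetric \emph{contravariant} form, i.e., $(uv,v')=(v,u^*v')$. We normalize it to be positive on the highest weight line.

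\subsection{The Weyl group}
Put
\[
\alpha_i=\beta_i+\beta_{i+1},\quad \alpha_i^\vee=h_i-\frac{h_{i+1}}{p_{i+1}},\quad E_i=\frac{[e_i,e_{i+1}]}{\sqrt{p_{i+1}}},\quad F_i=E_i^*.
\]
Then $(E_i,\alpha_i^\vee,F_i)$ is an $\mathfrak{sl}_2$-triple, and
\begin{equation}\label{pairing}
\beta_i(\alpha_i^\vee)=\beta_{i+1}(\alpha_i^\vee)=1,\qquad\beta_{i+2}(\alpha_i^\vee)=-N_i.
\end{equation}
Moreover,
\begin{equation}\label{hpos}
\Big(1-\frac1{p_1p_2p_3}\Big)h_i=\alpha_i^\vee+\frac{\alpha_{i+1}^\vee}{p_{i+1}}+\frac{\alpha_{i+2}^\vee}{p_{i+1}p_{i+2}}.
\end{equation}
So the $\alpha_i^\vee$ form a basis of $\fh$, in which every $h_i$ has positive coordinates. Let $\omega_i$ be the dual basis, and let $\cC=\sum_i\mathbb R_{>0}\,\omega_i$. Elements of the closure $\overline\cC$ are called dominant.

The reflections $s_i\mu=\mu-\mu(\alpha_i^\vee)\alpha_i$ generate the Weyl group $W$ of the generalized Cartan matrix $(\alpha_j(\alpha_i^\vee))$. For $\lambda\in\cC$, the stabilizer of $\lambda$ is trivial, and $\ell(s_iw)>\ell(w)$ if and only if $(w\lambda)(\alpha_i^\vee)>0$ (ref.\ \cite[Chapter 3]{K}).

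\subsection{Subalgebras of rank two}
Let $\fn_i^-$ be the span of $f_i,f_{i+1},F_i$, and let $\fl_i=\fn_i^-\oplus\fh\oplus(\fn_i^-)^*$. The algebra $U(\fn_i^-)$ is defined by $f_i^2=f_{i+1}^2=0$, so the alternating words in $f_i,f_{i+1}$ form a basis of it. Denote by $M_i(\mu)$ the Verma module over $\fl_i$ with highest weight vector $1_\mu$, and by $L_i(\mu)$ its simple quotient. We call $\mu$ \emph{$i$-typical} if $\mu(h_i)\mu(h_{i+1})\neq0$.

\begin{lem}\label{ranktwo}
Let $\mu$ be $i$-typical. Put $u=\mu(h_i)$, $v=\mu(h_{i+1})/p_{i+1}$ and $r=u-v=\mu(\alpha_i^\vee)$. If $r\notin\mathbb Z_{>0}$, then $M_i(\mu)$ is simple. If $r\in\mathbb Z_{>0}$, then $L_i(\mu)$ is finite-dimensional, and there is an exact sequence
\[
0\to M_i(s_i\mu)\to M_i(\mu)\to L_i(\mu)\to0,
\]
where the submodule is generated by $u(f_if_{i+1})^r1_\mu+v(f_{i+1}f_i)^r1_\mu$.
\end{lem}
\begin{proof}
Take $i=1$ and write $e_2'=e_2/p_2$. Put $a_k=(f_1f_2)^k1_\mu$, $b_k=(f_2f_1)^k1_\mu$, $a_k'=f_2a_k$ and $b_k'=f_1b_k$. We have $e_1b_0'=u1_\mu$ and $e_2'a_0'=v1_\mu$. By induction, $e_1a_k'=e_2'b_k'=0$, and for $k\geq1$,
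\begin{align*}
e_1a_k&=(u-k)a'_{k-1},&e_1b_k&=-ua'_{k-1},&e_1b_k'&=ua_k+(u-k)b_k,\\
e_2'b_k&=(v+k)b'_{k-1},&e_2'a_k&=-vb'_{k-1},&e_2'a_k'&=(v+k)a_k+vb_k.
\end{align*}
So $a_k'$ and $b_k'$ are never singular. A combination of $a_k$ and $b_k$ is singular exactly when $k=r$ and it is proportional to $ua_r+vb_r$. Since $uv\neq0$, non-empty alternating words send this vector to non-zero multiples of the words of length $>2r$, each occurring once. Hence it generates a Verma submodule of finite codimension. By the same formulas, the quotient has no singular vector below the top.
\end{proof}

\begin{lem}\label{typical}
If $\mu=\sum c_j\beta_j$ with all $c_j\in\mathbb Q$ and $c_{i+2}\neq0$, then $\mu$ is $i$-typical.
\end{lem}
\begin{proof}
We have $\mu(h_i)=c_{i+1}-p_ic_{i+2}$ and $\mu(h_{i+1})=c_{i+2}-p_{i+1}c_i$, and the $p_j$ are irrational.
\end{proof}

Apply Lemma \ref{ranktwo} to $f_{i+2}\in\fg$, which is a highest weight vector for $\fl_i$. Here $u=p_i$, $v=-1/p_{i+1}$ and $r=N_i$. The image of the singular vector is also killed by $\ad e_{i+2}$, because $N_i\alpha_i$ is not a root. By \eqref{nosing} it vanishes:
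\begin{equation}\label{serre}
p_ip_{i+1}(\ad f_i\,\ad f_{i+1})^{N_i}f_{i+2}=(\ad f_{i+1}\,\ad f_i)^{N_i}f_{i+2}.
\end{equation}
Thus the part of $\fn^-$ of degree one in $f_{i+2}$ is the finite-dimensional simple module $L_i(-\beta_{i+2})$.

\subsection{Integrable modules}
A weight module is \emph{integrable} if all $E_i,F_i$ act locally nilpotently. We have just seen that the generators of $\fg$ are $\fl_i$-finite, so the adjoint module is integrable. On an integrable module we have the operator
\[
\tilde s_i=\exp(E_i)\exp(-F_i)\exp(E_i)=\exp(-F_i)\exp(E_i)\exp(-F_i),
\]
which acts on weights by $s_i$. Comparing the two expressions, we see that $\tilde s_i$ preserves contravariant forms, and that on $\fg$ it is an automorphism commuting with $*$.

Let $P^{++}=\sum_i\mathbb Z_{>0}\,\omega_i$.

\begin{lem}\label{integrable}
The module $L(\lambda)$ is integrable if and only if $\lambda\in P^{++}\cup\{0\}$. Every $\lambda\in P^{++}$ has negative rational coordinates in the basis $\beta_j$.
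\end{lem}
\begin{proof}
Write $\lambda\in P^{++}$ as $-\sum c_j\beta_j$, and put $c=\sum c_j$. By \eqref{pairing}, the $c_j$ are rational and $(N_i+1)c_{i+2}>c$. So $c>c\sum_i(N_i+1)^{-1}$. The last sum is less than $1$, hence $c>0$ and all $c_j>0$. Now Lemmas \ref{typical} and \ref{ranktwo} show that the highest weight vector of $L(\lambda)$ is $\fl_i$-finite. Therefore $L(\lambda)$ is integrable.

Conversely, let $L(\lambda)$ be integrable, with highest weight vector $v$. Then all $\lambda(\alpha_i^\vee)\in\mathbb Z_{\geq0}$. If $\lambda(\alpha_i^\vee)=0$, then $f_iv$ is killed by $E_i$ and has $\alpha_i^\vee$-weight $-1$, so it vanishes. Hence $\lambda(h_i)=0$, and $\lambda=0$ by \eqref{hpos}.
\end{proof}

\section{Statement of the main theorem}\label{statement}
In this section, we state our results. We keep the notations $R$, $\Gamma$, $\ell(\gamma)$ of the introduction. The category $\mathcal O$ is defined as in \cite[Chapter 9]{K}.

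\begin{thm}\label{main}
Let $\fg=Q^\pm(m,n,t)$.
\begin{enumerate}
\item We have $\displaystyle R=1-\sum_{\gamma\in\Gamma}(-1)^{\ell(\gamma)}\frac{e^{-\gamma}}{1+e^{-\gamma}}$.
\item The Lie superalgebra $\fn^-$ is generated by $f_1,f_2,f_3$ with the six defining relations $[f_i,f_i]=0$ and \eqref{serre}. The same holds for $\fn^+$, with $e_i$ in place of $f_i$.
\item For $\lambda\in P^{++}$, we have $\ch L(\lambda)=R^{-1}\sum_{w\in W}(-1)^{\ell(w)}e^{w\lambda}$.
\item Every integrable module in $\mathcal O$ is a direct sum of simple modules.
\end{enumerate}
\end{thm}

\begin{rem}
Put $x^\beta=(-1)^{\hgt\beta}e^{-\beta}$, and let $c(\beta)$ be the coefficient of $x^\beta$ in
\[
-\log\Big(1+\sum_{\gamma\in\Gamma}(-1)^{\ell(\gamma)}\frac{x^\gamma}{1-x^\gamma}\Big).
\]
Then (1) says that $\dim\fg_\beta=(-1)^{\hgt\beta}\sum_{k\mid\beta}\mu(k)\,c(\beta/k)/k$, where $\mu(k)$ is the M\"obius function.
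\end{rem}

\begin{cor}\label{unique}
Let $\fg'$ be a quotient of $\widetilde\fg$ by an ideal meeting $\fh$ trivially. If $[e_i,e_i]=[f_i,f_i]=0$ in $\fg'$ and the adjoint module of $\fg'$ is integrable, then $\fg'=\fg$.
\end{cor}
\begin{proof}
The $\fl_i$-module generated by $f_{i+2}$ is a finite-dimensional quotient of $M_i(-\beta_{i+2})$. The submodule $M_i(-s_i\beta_{i+2})$ is simple and infinite-dimensional by Lemma \ref{ranktwo}, so it maps to zero. Thus \eqref{serre} holds in $\fg'$, and so does its analog for the $e_i$.
\end{proof}

Theorem \ref{main} is a consequence of the following stronger statement. We write $\mathbb R_\mu$ for the one-dimensional $\fh$-module of weight $\mu$.

\begin{thm}\label{strong}
There are isomorphisms of $\fh$-modules
\begin{align}
H_q(\fn^-,L(\lambda))&\simeq\bigoplus_{\ell(w)=q}\mathbb R_{w\lambda}&&(\lambda\in P^{++},\ q\geq0),\label{hom1}\\
H_q(\fn^-,\mathbb R)&\simeq\bigoplus_{\substack{\gamma\in\Gamma,\ k\geq1\\ k+\ell(\gamma)=q}}\mathbb R_{-k\gamma}&&(q\geq1).\label{hom2}
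\end{align}
\end{thm}

\section{Proof of the main theorem modulo Proposition \ref{vanishing}}\label{reduction}
In this section, we derive Theorems \ref{strong} and \ref{main} from the next proposition. Its proof occupies Sections \ref{laplace} and \ref{positivity}.

\begin{prop}\label{vanishing}
If $\lambda\in P^{++}\cup\{0\}$, $\mu\in\cC$ and $q\geq1$, then $H_q(\fn^-,L(\lambda))_\mu=0$.
\end{prop}

\subsection{Reflections}
Fix $\lambda\in P^{++}\cup\{0\}$, and put $b_q(\mu)=\dim H_q(\fn^-,L(\lambda))_\mu$ for $q\in\mathbb Z$.

\begin{lem}\label{reflect}
Let $\mu=\sum c_j\beta_j$ with rational $c_j$ and $c_{i+2}\neq0$. If $\mu(\alpha_i^\vee)=0$, then $b_q(\mu)=0$ for all $q$. If $\mu(\alpha_i^\vee)>0$, then $b_q(\mu)=b_{q+1}(s_i\mu)$ for all $q$.
\end{lem}
\begin{proof}
Let $\fu_i\subset\fn^-$ be the ideal generated by $f_{i+2}$. It is stable under $\fl_i$, and $\fn^-/\fu_i=\fn_i^-$. Let $M_b$ be the part of $H_b(\fu_i,L(\lambda))$ whose weights have $\beta_{i+2}$-coordinate $c_{i+2}$. It is a finite-dimensional $\fl_i$-module, since $\fu_i$ is generated by $L_i(-\beta_{i+2})$ and $L(\lambda)=U(\fu_i)L_i(\lambda)$.

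By Lemma \ref{typical}, the composition factors $L_i(\eta)$ of $M_b$ have $i$-typical highest weights. By Lemma \ref{ranktwo}, $\eta(\alpha_i^\vee)>0$, and $H_\bullet(\fn_i^-,L_i(\eta))$ consists of $\mathbb R_\eta$ in degree $0$ and $\mathbb R_{s_i\eta}$ in degree $1$. The two degrees are distinguished by the sign of the weight on $\alpha_i^\vee$. Therefore the connecting maps for a composition series of $M_b$ vanish, and the Hochschild--Serre spectral sequence with terms $H_a(\fn_i^-,M_b)$ degenerates. Weights vanishing on $\alpha_i^\vee$ do not occur. For $\mu(\alpha_i^\vee)>0$, both $b_q(\mu)$ and $b_{q+1}(s_i\mu)$ equal the multiplicity of $L_i(\mu)$ in $M_q$.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}
\subsubsection{The case $\lambda\in P^{++}$}
By Lemma \ref{integrable}, Lemma \ref{reflect} applies to every weight of the chain complex and every $i$. If $b_q(\mu)\neq0$ and $\mu\notin\cC$, then $\mu(\alpha_i^\vee)<0$ for some $i$, and $b_{q-1}(s_i\mu)\neq0$. After at most $q$ such steps we reach $\cC$. There the homology is $\mathbb R_\lambda$ in degree $0$, by Proposition \ref{vanishing}. So only the weights $w\lambda$ occur. Applying Lemma \ref{reflect} along a reduced expression of $w$ gives \eqref{hom1}.

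\subsubsection{The case $\lambda=0$}
If $\beta$ is a combination of $\beta_i$ and $\beta_{i+1}$, then $H_\bullet(\fn^-)_{-\beta}=H_\bullet(\fn_i^-)_{-\beta}$. The augmentation ideal of $U=U(\fn_i^-)$ is $Uf_i\oplus Uf_{i+1}$, and the left annihilator of $f_j$ is $Uf_j$. This gives a minimal free resolution of $\mathbb R$, and
\begin{equation}\label{base}
H_k(\fn_i^-)=\mathbb R_{-k\beta_i}\oplus\mathbb R_{-k\beta_{i+1}}\qquad(k\geq1).
\end{equation}

Let $\Gamma'$ be the set of roots obtained from the $\beta_j$ by successive steps $\gamma\mapsto s_i\gamma$ with $\gamma(\alpha_i^\vee)<0$. In such a step, the $\beta_{i+2}$-coordinate of $\gamma$ is positive by \eqref{pairing}, and $s_i\gamma$ has full support. Suppose that $\gamma$ is reached in $d(\gamma)$ steps. By \eqref{base} and Lemma \ref{reflect}, the homology of weight $-k\gamma$ is one-dimensional and lies in degree $k+d(\gamma)$. In particular $d(\gamma)$ is well defined.

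We claim that there is no other homology in positive degrees. Let $b_q(-\beta)\neq0$ with $\beta\neq0$, and use induction on $\hgt\beta$. If $\beta$ does not have full support, apply \eqref{base}. Otherwise all $\beta(\alpha_i^\vee)$ are non-zero by Lemma \ref{reflect}, and one of them is positive by Proposition \ref{vanishing}. For this $i$ we have $b_{q-1}(-s_i\beta)\neq0$. So $s_i\beta=k\gamma$ with $\gamma\in\Gamma'$ and $\gamma(\alpha_i^\vee)<0$, and $\beta=ks_i\gamma$ as claimed.

It remains to check that $\Gamma'=\Gamma$ and $d=\ell$. Let $\gamma\in\Gamma'$ with $\gamma(\alpha_i^\vee)>0$. If $\gamma$ is $\beta_i$ or $\beta_{i+1}$, then $-s_i\gamma$ is the other one. Otherwise $\gamma$ has full support, and $-s_i\gamma$ carries homology in degree $d(\gamma)$. Since $s_i\gamma$ is a primitive vector of the root lattice, it lies in $\Gamma'$, and $d(s_i\gamma)=d(\gamma)-1$. Thus $\Gamma'\cup-\Gamma'$ is $W$-stable, and each $s_i$ changes $d(\pm\gamma):=d(\gamma)$ by at most one. This gives $\Gamma'=\Gamma$ and $d\leq\ell$. The inequality $\ell\leq d$ is clear. \qed

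\subsection{Proof of Theorem \ref{main}}
The Euler characteristic of the chain complex of $\fn^-$ with coefficients in $L(\lambda)$ is $R\cdot\ch L(\lambda)$. So (1) and (3) follow from Theorem \ref{strong}.

For (2), recall that $H_2(\fn^-)$ is the space of minimal relations among the $f_i$. By \eqref{hom2}, it is one-dimensional in the weights $-2\beta_j$ and $-\beta_{i+2}-N_i\alpha_i$, and zero in all other weights. The relation of weight $-2\beta_j$ is $[f_j,f_j]=0$. Modulo these, any relation of degree one in $f_{i+2}$ comes from the kernel of $M_i(-\beta_{i+2})\to L_i(-\beta_{i+2})$. In the weight $-\beta_{i+2}-N_i\alpha_i$, this kernel is spanned by \eqref{serre}. Applying $*$ gives the statement for $\fn^+$.

For (4), note that $H_1(\fn^-,L(\lambda))$ has no dominant weight, for any $\lambda\in P^{++}\cup\{0\}$. Let $V$ be an integrable highest weight module, and let $K$ be the kernel of $V\to L(\lambda)$. Then $H_0(\fn^-,K)$ is a quotient of $H_1(\fn^-,L(\lambda))$. A maximal weight of $K$ would be dominant and would occur in $H_0(\fn^-,K)$. Hence $K=0$.

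Now let $M\in\mathcal O$ be integrable, and let $S$ be the submodule generated by its singular vectors. By the above, $S$ is a direct sum of simple modules. If $S\neq M$, choose a vector $v\notin S$ whose weight $\mu$ is a maximal weight of $M/S$. Then $\mu$ is dominant, and $x\mapsto xv$ is a cocycle $\fn^+\to S$. The contravariant form identifies $H^1(\fn^+,L(\lambda))_\mu$ with the dual of $H_1(\fn^-,L(\lambda))_\mu=0$. So $v$ differs from a singular vector by an element of $S$, a contradiction. \qed

\section{The Bochner--Kodaira identity}\label{laplace}
In this section, we compute a Laplacian on the chain complex of $\fn^-$. No integrability is used here.

\subsection{Forms on $\fn^-$}
Let $\fb=\fh\oplus\fn^+$. For $u\in\fg$, write $u=u_-+u_0+u_+$ according to the triangular decomposition, and put $u_\fb=u_0+u_+$. Define an operator on $\fn^-$ by $\pi_uy=[u,y]_-$.

For $\nu\in\fh^*$, define a symmetric bilinear form on $\fn^-$ by
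\[
(y,z)=(y,z)_\nu=\nu([y^*,z]_0).
\]
Different root spaces are orthogonal. The Jacobi identity gives
\begin{equation}\label{torsion}
([y,z],w)=(z,\pi_{y^*}w)-(-1)^{yz}(y,\pi_{z^*}w).
\end{equation}

Throughout this section, we fix $\nu$ and $H\leq\infty$, and we assume:
\begin{equation}\label{assume}
\text{the form is positive definite on }\ \fn':=\bigoplus_{0<\hgt\gamma<H}\fg_{-\gamma}.
\end{equation}
On the other root spaces it may be indefinite or degenerate. Choose an orthonormal basis $\{y_a\}$ of $\fn'$ consisting of root vectors, and put $x_a=y_a^*$.

\subsection{The Ricci term}
For homogeneous $u,v\in\fg$, put $K(u,v)=[\pi_u,\pi_v]-\pi_{[u,v]}$. It vanishes if $u,v\in\fn^-$, and also if $u,v\in\fb$, because $\fn^-\simeq\fg/\fb$. For $x\in\fb$ and $y,z\in\fn^-$, the Jacobi identity gives
\begin{equation}\label{K}
K(x,z)y=(-1)^{xz}[z,[x,y]_\fb]_-.
\end{equation}
So $K(u,v)$ always has finite rank. Its supertrace is the usual cocycle attached to a polarization (cf.\ \cite{KP1}).

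\begin{lem}\label{tate}
We have $\str K(x,z)=0$ for $x\in\fg_\beta$, $z\in\fg_{-\beta}$, $\beta>0$.
\end{lem}
\begin{proof}
By \eqref{K}, $\str K(e_i,f_i)=\beta_i(h_i)=0$. The Jacobi identity for the operators $\pi$ shows that
\[
K([u,v],z)-K(u,[v,z])+(-1)^{uv}K(v,[u,z])
\]
is a sum of brackets of operators $\pi$ with finite rank operators $K$. Hence its supertrace is zero. Take $u=e_i$, $v\in\fg_{\beta-\beta_i}$, and use induction on $\hgt\beta$.
\end{proof}

\begin{lem}\label{ricci}
For $w,z\in\fg_{-\beta}$ with $0<\hgt\beta\leq H$, we have
\[
\sum_{a,b}(-1)^{ab}(y_b,\pi_{x_a}w)(y_a,\pi_{x_b}z)=\beta([w^*,z]).
\]
\end{lem}
\begin{proof}
Only vectors $y_a\in\fg_{-\gamma}$ with $\hgt\gamma<\hgt\beta$ contribute. For such $y_a$, we have $\sum_b(y_b,\pi_{x_a}w)x_b=[x_a,w]^*=[w^*,y_a]$. So the sum over $b$ equals
\[
(-1)^{\gamma(\beta+\gamma)}(y_a,[[w^*,y_a],z])=-(-1)^{\beta+\gamma}(y_a,[z,[w^*,y_a]])=-(-1)^\gamma(y_a,K(w^*,z)y_a).
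\]
Thus the left-hand side is minus the supertrace of $K(w^*,z)$ in heights less than $\hgt\beta$. The only other root space on which $K(w^*,z)$ can be non-zero is $\fg_{-\beta}$. There it is the map $y\mapsto(-1)^\beta\beta([w^*,y])z$, whose supertrace is $\beta([w^*,z])$. Now apply Lemma \ref{tate}.
\end{proof}

\begin{cor}\label{norm}
For $y\in\fg_{-\beta}$ with $\hgt\beta=H$, we have
\[
\sum_a\|[x_a,y]\|^2=\frac12\sum_{a,b}([y_a,y_b],y)^2+\beta([y^*,y]).
\]
\end{cor}
\begin{proof}
Put $M_{ab}=(y_b,[x_a,y])$. By \eqref{torsion}, $([y_a,y_b],y)=M_{ab}-(-1)^{ab}M_{ba}$. Square, sum over $a$ and $b$, and apply Lemma \ref{ricci}.
\end{proof}

\subsection{The chain complex}
Let $V=L(\lambda)$. Let $C=\bigoplus_qC_q$ with $C_q=S^q(\Pi\fn^-)\otimes V$, where $\Pi$ reverses parity and $S$ is the supersymmetric algebra. An element $u\in\fg$ acts on the factor $V$, with the usual sign; we denote this operator by $u_V$.

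For $y\in\fn^-$, let $\eps(y)$ be the multiplication by $\Pi y$. Let $\iota(y)$ be the derivation of $S(\Pi\fn^-)$ with $[\iota(y),\eps(z)]=(y,z)$. Both have the parity opposite to that of $y$. We write $\eps_a=\eps(y_a)$ and $\iota_a=\iota(y_a)$. For a homogeneous operator $A$ on $\fn^-$, let $\wh A$ be the derivation with
\[
[\wh A,\eps(y)]=(-1)^A\eps(Ay).
\]
The map $A\mapsto\wh A$ preserves brackets. Put $D_u=\wh{\pi_u}+u_V$. The Chevalley--Eilenberg differential $\partial$ is the odd operator which kills $C_0$ and satisfies Cartan's formula
\begin{equation}\label{cartanformula}
[\partial,\eps(y)]=D_y\qquad(y\in\fn^-).
\end{equation}

The first lemma does not involve $\nu$. Let $\{z_e\}$ be any basis of $\fn^-$ consisting of root vectors, and let $\iota^e$ be the derivations with $[\iota^e,\eps(z_{e'})]=\delta_{ee'}$.

\begin{lem}\label{commutator}
For $x\in\fn^+$, we have $[D_x,\partial]=\sum_eD_{[x,z_e]_\fb}\,\iota^e$.
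\end{lem}
\begin{proof}
Both sides kill $C_0$, so it suffices to compare their brackets with $\eps(y)$. By \eqref{cartanformula}, the left-hand side gives
\[
[D_x,D_y]-D_{[x,y]_-}=D_{[x,y]_\fb}+\wh{K(x,y)}.
\]
The right-hand side gives
\[
D_{[x,y]_\fb}+\sum_e(-1)^{(e+1)(y+1)+x+e}\,\eps\big([[x,z_e]_\fb,y]_-\big)\iota^e.
\]
By \eqref{K}, $[[x,z_e]_\fb,y]_-=-(-1)^{ey}K(x,y)z_e$. So the last sum is $(-1)^{x+y}\sum_e\eps(K(x,y)z_e)\iota^e=\wh{K(x,y)}$.
\end{proof}

Extend the contravariant form of $V$ to the symmetric bilinear form on $C$ for which $\iota(y)$ is adjoint to $\eps(y)$. Then $u_V$ is adjoint to $(u^*)_V$. Put $C'=S(\Pi\fn')\otimes V$. The form on $C'$ is the tensor product of a positive definite form on $S(\Pi\fn')$ and the form on $V$.

We will use the following consequence of the definitions. Suppose that $(Az,w)=(z,Bw)$ for all $z\in\fn'$ and $w\in\fn^-$. Then
\begin{equation}\label{transpose}
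[\iota(z),\wh B]=(-1)^A\iota(Az)\quad(z\in\fn'),\qquad(\wh As,s')=(s,\wh Bs')\quad(s\in C',\ s'\in C).
\end{equation}
The second formula follows from the first by induction on the degree of $s$.

Define $d=\sum_a\eps_aD_{x_a}$. This sum is finite on each vector.

\begin{lem}\label{adjoint}
We have $(\partial s,s')=(s,ds')$ for $s\in C'$ and $s'\in C$.
\end{lem}
\begin{proof}
For $y\in\fn'$, we have $[\iota(y),d]=(y^*)_V+\wh Y$, where
\[
Yw=\pi_{y^*}w-\sum_a(-1)^{ay}(y,\pi_{x_a}w)y_a.
\]
By \eqref{torsion}, $(z,Yw)=([y,z],w)$ for $z\in\fn'$. So \eqref{cartanformula} and \eqref{transpose} give
\[
([\partial,\eps(y)]s,s')=(s,[\iota(y),d]s')\qquad(s\in C').
\]
The lemma is clear for $s\in C_0$, and it follows in general by induction on the degree.
\end{proof}

\subsection{The identity}
\begin{prop}\label{bochner}
Assume \eqref{assume}. Let $s\in C_q$ have weight $\mu$, where $q\geq1$ and $\hgt(\lambda-\mu)-q+1<H$. Then
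\begin{equation}\label{BK}
(\partial s,\partial s)+(ds,ds)=\sum_a(D_{x_a}s,D_{x_a}s)+\sum_{a,b}(y_a,y_b)_\mu\,(\iota_as,\iota_bs).
\end{equation}
\end{prop}
Note that the last term contains the form attached to $\mu$, evaluated on a basis which is orthonormal for $\nu$.

\begin{proof}
By the condition on the height, $s$ and $ds$ lie in $C'$. By Lemma \ref{adjoint}, the left-hand side is $([\partial,d]s,s)$. Apply \eqref{cartanformula} and Lemma \ref{commutator}, with a basis $\{z_e\}$ extending $\{y_a\}$. On $C'$ we obtain
\begin{equation}\label{three}
[\partial,d]=\sum_bD_{y_b}D_{x_b}+\sum_{a,e}\eps_aD_{[x_a,y_e]_+}\iota_e+\sum_{a,e}\eps_aD_{[x_a,y_e]_0}\iota_e.
\end{equation}

Let $P_a$ be the transpose of $\pi_{x_a}$ on $\fn'$. We have
\[
[x_a,y_e]_+=(\pi_{x_e}y_a)^*=\sum_b(P_ey_b,y_a)x_b.
\]
So the middle sum in \eqref{three} is $\sum_{b,e}\eps(P_ey_b)D_{x_b}\iota_e$. Since $[\iota_e,D_{x_b}]=(-1)^b\iota(P_by_e)$ on $C'$, it equals
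\begin{equation}\label{middle}
\sum_{b,e}(-1)^{be+b}\eps(P_ey_b)\,\iota_eD_{x_b}-\sum_{b,e}(-1)^{be}\eps(P_ey_b)\,\iota(P_by_e).
\end{equation}

If $y_e$ occurs as a factor in $D_{x_b}s$, then the heights of $y_b$ and $y_e$ add up to at most $\hgt(\lambda-\mu)-q+1<H$. In this case \eqref{torsion} says that
\[
P_by_e=[y_b,y_e]+(-1)^{be}P_ey_b.
\]
Hence the first sum in \eqref{three} and the first sum in \eqref{middle}, applied to $s$, add up to
\[
\sum_b\big(\wh{P_b}+(y_b)_V\big)D_{x_b}s.
\]
On $C'$, the operator $\wh{P_b}+(y_b)_V$ is adjoint to $D_{x_b}$. This gives the first term of \eqref{BK}.

Let $-\gamma_e$ be the weight of $y_e$. Since $\iota_es$ has weight $\mu+\gamma_e$, the last sum in \eqref{three} acts on $s$ as
\[
\sum_{a,e}(\mu+\gamma_e)([x_a,y_e]_0)\,\eps_a\iota_e.
\]
By Lemma \ref{ricci}, the sum which is subtracted in \eqref{middle} is $\sum_{a,e}\gamma_e([x_a,y_e]_0)\,\eps_a\iota_e$. The difference gives the second term of \eqref{BK}.
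\end{proof}

\section{Proof of Proposition \ref{vanishing}: positivity}\label{positivity}
In this section, we show that all the forms in \eqref{BK} are positive when $\mu,\nu\in\cC$ and $L(\lambda)$ is integrable.

\subsection{Positivity on $\fn^-$}
Consider the quadratic forms $B_i(y)=(y,y)_{\omega_i}$. For $y\in\fg_{-\beta}$, we have
\begin{equation}\label{expand}
[y^*,y]=\sum_iB_i(y)\alpha_i^\vee,\qquad\beta([y^*,y])=\sum_i\beta(\alpha_i^\vee)B_i(y).
\end{equation}

\begin{prop}\label{kahler}
Let $\beta$ be a positive root. The following hold on $\fg_{-\beta}$.
\begin{enumerate}
\item The forms $B_1,B_2,B_3$ are positive semi-definite.
\item If $\beta\neq\alpha_i$, then $B_{i+1}+B_{i+2}$ is positive definite.
\end{enumerate}
In particular, $(\ ,\ )_\nu$ is positive definite for $\nu\in\cC$, and positive semi-definite for $\nu\in\overline\cC$.
\end{prop}

\begin{proof}
For $\beta=\beta_i$ this follows from \eqref{hpos}, and for $\beta=\alpha_i$ from $[E_i,F_i]=\alpha_i^\vee$. So let $\beta$ have full support. Put $H=\hgt\beta$, and assume the proposition in smaller heights. Then \eqref{assume} holds for every $\nu\in\cC$.

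Put $k_i=\beta(\alpha_i^\vee)$. Suppose that $k_i>0$. Then $s_i\beta$ has smaller height and a positive $\beta_{i+2}$-coordinate, so it is a positive root different from $\alpha_i$. The automorphism $\tilde s_i$ commutes with $*$, and $s_i$ fixes $\omega_{i+1}$ and $\omega_{i+2}$. Hence $\tilde s_i\colon\fg_{-\beta}\to\fg_{-s_i\beta}$ preserves $B_{i+1}$ and $B_{i+2}$. By induction,
\begin{equation}\label{reflected}
k_i>0\quad\Longrightarrow\quad B_{i+1}\geq0,\quad B_{i+2}\geq0,\quad B_{i+1}+B_{i+2}>0\quad\text{on }\fg_{-\beta}.
\end{equation}

\emph{Step I: proof of (1).} If two of the $k_i$ are positive, then (1) follows from \eqref{reflected}.

Suppose that exactly one of them, say $k_i$, is positive, and that $B_i$ takes a negative value. By \eqref{reflected}, there is $\tau>0$ such that $B_{i+1}+B_{i+2}+\tau B_i$ is degenerate. This is the form attached to $\nu=\omega_{i+1}+\omega_{i+2}+\tau\omega_i\in\cC$. Let $y\neq0$ lie in its kernel. Then $B_i(y)<0$, so $\beta([y^*,y])<0$ by \eqref{expand}. On the other hand, Corollary \ref{norm} gives $\beta([y^*,y])=\sum_a\|[x_a,y]\|^2\geq0$. This is a contradiction.

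Suppose finally that all $k_i\leq0$, i.e., $-\beta\in\overline\cC$. Take $\nu\in\cC$ and $V=\mathbb R$. The weight spaces $(C_2)_{-\beta}$ and $(C_3)_{-\beta}$ lie in $C'$, so they are positive definite. Let $y\in\fg_{-\beta}$. Since the $f_i$ generate $\fn^-$, we have $\Pi y=\partial s$ for some $s\in(C_2)_{-\beta}$. We may take $s$ orthogonal to $\partial C_3$, and then $ds=0$ by Lemma \ref{adjoint}. Proposition \ref{bochner} applies with $q=2$ and gives
\[
(y,y)_\nu=\sum_a\|D_{x_a}s\|^2+\sum_{a,b}(y_a,y_b)_{-\beta}\,(\iota_as,\iota_bs).
\]
By induction, the last term is the trace of a product of two positive semi-definite matrices. Hence $(y,y)_\nu\geq0$. Letting $\nu$ tend to $\omega_i$, we obtain (1).

\emph{Step II: proof of (2).} By \eqref{reflected}, we may assume $k_i\leq0$. Let $y\in\fg_{-\beta}$ satisfy $B_{i+1}(y)+B_{i+2}(y)=0$. By (1), it lies in the kernels of both forms, and
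\[
\beta([y^*,y])=k_iB_i(y)\leq0.
\]
We apply Corollary \ref{norm} to $\nu=\omega_{i+1}+\omega_{i+2}+\tau\omega_i$ and let $\tau\to0^+$. By induction, the limiting form is positive definite in heights less than $H$, except on $\fg_{-\alpha_i}$. So the orthonormal vectors $y_a$ stay bounded, except for $F_i/\sqrt\tau$. Moreover,
\[
([y_a,y_b],y)_\nu=\tau\,([y_a,y_b],y)_{\omega_i}.
\]
Since $[F_i,F_i]=0$, these numbers are $O(\sqrt\tau)$. It follows that $\sum_a\|[x_a,y]\|_\nu^2\to0$. In particular,
\[
(B_{i+1}+B_{i+2})([e_j,y])=0\qquad\text{for all }j.
\]
By induction, $[e_j,y]=0$ unless $\beta-\beta_j=\alpha_i$. If $\beta\neq\alpha_i+\beta_{i+2}$, then $y=0$ by \eqref{nosing}. If $\beta=\alpha_i+\beta_{i+2}$, then $y$ is killed by $\ad e_i$ and $\ad e_{i+1}$, and it lies below the highest weight in the simple module $L_i(-\beta_{i+2})$. So again $y=0$.
\end{proof}

\subsection{Positivity on the coefficients}
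From now on, we fix $\nu\in\cC$ and use Section \ref{laplace} with $H=\infty$.

\begin{lem}\label{unitary}
For $\lambda\in P^{++}\cup\{0\}$, the contravariant form on $V=L(\lambda)$ is positive definite.
\end{lem}
\begin{proof}
We treat $V_\mu$ by induction on $\hgt(\lambda-\mu)$. Let $\mu\neq\lambda$. If $\mu(\alpha_i^\vee)<0$ for some $i$, then $\tilde s_i$ is an isometry from $V_\mu$ to a higher weight space.

Otherwise $\mu\in\overline\cC$. For $q\geq1$, the weight spaces of $C_q$ with weights $\geq\mu$ only involve weights of $V$ higher than $\mu$, so they are positive definite. Any $v\in V_\mu$ can be written as $\partial s$ with $s\in(C_1)_\mu$ orthogonal to $\partial C_2$, so that $ds=0$. Propositions \ref{bochner} and \ref{kahler} give $(v,v)\geq0$. Since the form is non-degenerate on $V_\mu$, it is positive definite there.
\end{proof}

\subsection{Proof of Proposition \ref{vanishing}}
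By Proposition \ref{kahler} and Lemma \ref{unitary}, the finite-dimensional complex $C_\mu$ carries a positive definite form, for which $d$ is adjoint to $\partial$. So every class in $H_q(\fn^-,L(\lambda))_\mu$ has a representative $s$ with $\partial s=ds=0$. Then \eqref{BK} gives
\[
\sum_{a,b}(y_a,y_b)_\mu\,(\iota_as,\iota_bs)\leq0.
\]
Since $\mu\in\cC$, the matrix $(y_a,y_b)_\mu$ is positive definite. Hence $\iota_as=0$ for all $a$, and $qs=\sum_a\eps_a\iota_as=0$. As $q\geq1$, we get $s=0$. This proves Proposition \ref{vanishing}, and with it Theorems \ref{strong} and \ref{main}. \qed

\end{document}
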